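\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On the sums of certain super-polynomially decaying series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ton\'{c}i Crmari\'{c} and Vjekoslav Kova\v{c} that every positive real number equals
\[ \sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))} \]
for some positive integers $f(n)$ tending to infinity. The terms are chosen greedily and out of order, and the pigeonhole principle replaces all results on sets of subsums.
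\end{abstract}

\maketitle


\section{Introduction}

In their 1980 problem book, Paul Erd\H{o}s and Ronald Graham \cite[p.~66]{EG80} raised a question that can be phrased as follows.
\begin{quote}
\emph{Must the number
\begin{equation}\label{eq:series}
\sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))}
\end{equation}
be irrational if the positive integers $f(n)$ tend to infinity?}
\end{quote}
It is listed as Problem \#270 in Thomas Bloom's collection \cite{EP}. Ton\'{c}i Crmari\'{c} and Vjekoslav Kova\v{c} \cite[Theorem~1]{CK25} showed that the answer is no, by determining all possible sums. We write $\N=\{1,2,3,\ldots\}$.

\begin{theorem}[Crmari\'{c} and Kova\v{c}]\label{thm:main}
As $f$ ranges over the functions $\N\to\N$ with $\lim_{n\to\infty}f(n)=\infty$, the sums \eqref{eq:series} form precisely the interval $(0,\infty)$.
\end{theorem}

The proof in \cite{CK25}, which is the only earlier one that we know of, splits $\N$ into infinitely many arithmetic progressions. A theorem of S\={o}ichi Kakeya \cite{Kak14} provides an interval of subsums along each progression, and a fine net in that interval is approximated using a finite family of functions. A generalization of Kakeya's theorem then combines these families. Related interval-filling arguments appear in \cite{KT25,BKKKZ26}.

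The purpose of this note is to give a direct proof, with no partition of $\N$, no sets of subsums or nets in them, and no estimates of series tails. We fix the desired sum and repeatedly pick a single term that covers at least half of what is still missing. The only obstacle is that an index $n$ cannot be used twice, and a count removes it. The number of used indices grows linearly, while, for each prescribed value of $f(n)$, the number of suitable indices grows at least exponentially.

Two devices are shared with \cite{CK25}: the harmonic series supplies the bulk of the sum, and unwanted indices are made harmless by large values of $f$. Greedy selection of terms is classical; it underlies Kakeya's theorem and, after an initial piece of the harmonic series, the usual expansion of a positive rational number into distinct unit fractions. Regularly attending to the least unused index is the standard bookkeeping of back-and-forth constructions.

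Erd\H{o}s and Graham also asked about nondecreasing $f$, for which the sums \eqref{eq:series} form a set of measure zero \cite[Theorem~2]{CK25}. We do not address that variant.


\section{A preliminary observation}

For $k,n\in\N$ put
\[ a_k(n) := \frac{1}{(n+1)(n+2)\cdots(n+k)}. \]

\begin{lemma}\label{lm:half}
Let $r>0$, let $k\in\N$, and let $U\subset\N$ be a finite set. If
\[ (2^{1/k}-1)\,r^{-1/k} \geq |U|+k+1, \]
then some $n\in\N\setminus U$ satisfies $r/2\leq a_k(n)<r$.
\end{lemma}

\begin{proof}
The interval $[(1/r)^{1/k},\,(2/r)^{1/k}-k]$ has length at least $|U|+1$, so it contains a positive integer $n\notin U$. Then
\[ \frac{1}{r} \leq n^k < (n+1)\cdots(n+k) \leq (n+k)^k \leq \frac{2}{r}. \qedhere \]
\end{proof}


\section{Proof of Theorem \ref{thm:main}}

If $f(n)\to\infty$, then $0<a_{f(n)}(n)<1/n^2$ for large $n$, so \eqref{eq:series} lies in $(0,\infty)$.

Conversely, fix $x>0$. We assign the values of $f$ one at a time. Call $n\in\N$ \emph{free} if $f(n)$ has not been assigned yet, and let the \emph{remainder} $r$ be $x$ minus the sum of the terms $a_{f(n)}(n)$ assigned so far.

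Since the harmonic series diverges, there is a largest integer $N\geq0$ such that $\sum_{n=1}^{N}1/(n+1)<x$. Set $f(n):=1$ for $1\leq n\leq N$, which leaves $0<r\leq 1/(N+2)$. Then, in each of the rounds $j=0,1,2,\ldots$, perform two steps.
\begin{itemize}
\item[(A)] Among the pairs $(n,k)\in\N^2$ with $n$ free and $r/2\leq a_k(n)<r$, take one with the largest $k$ and set $f(n):=k$.
\item[(B)] Take the least free $n$ and give $f(n)$ a value greater than $j$, so large that the remainder stays positive.
\end{itemize}
Each round uses two indices and at least halves the remainder, keeping it positive. Thus, round $j$ begins with $N+2j$ used indices and with
\begin{equation}\label{eq:remainder}
0<r\leq\frac{1}{2^j(N+2)}.
\end{equation}
By Lemma \ref{lm:half}, a pair $(n,k)$ with a given $k$ is available in step (A) whenever
\begin{equation}\label{eq:count}
(2^{1/k}-1)\big(2^j(N+2)\big)^{1/k} \geq N+2j+k+1.
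\end{equation}

For $k=1$, inequality \eqref{eq:count} holds for every $j$, because $2^j\geq j+1$. Hence, step (A) can always be carried out; the largest $k$ exists since $a_k(n)\leq 2^{-k}$.

For any fixed $k$, inequality \eqref{eq:count} holds for all large $j$, because its left side is exponential in $j$ and its right side is linear. Hence, the values assigned in step (A) tend to infinity with $j$, as do those assigned in step (B).

Step (B) ensures that $f$ gets defined on all of $\N$. We have just seen that it takes each value only finitely many times, so $f(n)\to\infty$. Finally, the remainder tends to $0$ by \eqref{eq:remainder}, and positive terms can be summed in any order, so \eqref{eq:series} equals $x$. \qed

\begin{remark}
Although the theorem does not require it, the same function satisfies $f(n)\geq n^{1/3}$ for all large $n$. For the indices from step (B) this follows from $n\leq N+2j+2$ and $f(n)>j$. Now let $(n,k)$ be the pair from step (A) of round $j$, and let $r$ be the remainder at the start of that round. By the maximality of $k$, the hypothesis of Lemma \ref{lm:half} fails for $k+1$. Together with \eqref{eq:remainder} and $2^t-1\geq t/2$ for $t\geq0$, this gives
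\[ 2^{j/(k+1)} \leq r^{-1/(k+1)} < 2(k+1)(N+2j+k+2). \]
For large $j$, comparing the outer expressions rules out $k+1\leq j^{2/3}$, so the last expression is $O(k^{5/2})$, with a constant depending only on $N$. Consequently, $n<(2/r)^{1/k}=O(k^{5/2})$, and so $n\leq k^3$ once $j$ is large.
\end{remark}


\end{document}
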